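\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\CH}{\textsc{CoreHouse}}
\newcommand{\PT}{\textsc{PriorityTTC}}

\title{Top Trading Cycles Is P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel complexity of \emph{housing markets}, in which every agent owns one house and houses are exchanged without money. Gale's top-trading-cycles (TTC) algorithm finds the unique strict core allocation in polynomial time. Zheng and Garg proved that this task is hard for $\CC$, the class that captures stable marriage, and asked whether it is $\CC$-complete or $\cP$-complete.

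We prove that it is $\cP$-complete. This holds even when each agent prefers at most two houses to her own, each house is wanted by at most two other agents, and each trading cycle has at most three agents. Lowering any one of these bounds puts the problem in $\CC$. By viewing priority orders as long-lived traders, we also prove that TTC with priorities is $\cP$-complete with only two priority orders. Hence, unless $\CC=\cP$, \emph{no logspace reduction turns top trading cycles into deferred acceptance.}
\end{abstract}

\section{Introduction}

This paper is about one question: \emph{must the core of a housing market be computed step by step?} In a housing market~\cite{SS74}, each of $n$ agents owns a house and ranks all the houses. The \emph{top-trading-cycles (TTC)} algorithm lets every agent point to her favorite remaining house, carries out the trades along the resulting cycles, and repeats. Its output is the only allocation in the \emph{strict core}~\cite{RP77}. It is also the only mechanism that is individually rational, Pareto optimal, and strategy-proof~\cite{Ma94}. Variants of TTC are standard proposals for school choice~\cite{AS03} and kidney exchange~\cite{RSU04}.

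A single round of TTC is easy to parallelize, but there can be $n$ rounds. For the other classical algorithm of matching theory, deferred acceptance, the corresponding question has long had a precise answer. Stable marriage is complete for $\CC$, the class of problems that reduce to evaluating a comparator circuit~\cite{MS92,Sub94,CFL14}. A comparator circuit cannot copy an intermediate value, and $\CC$ is conjectured to be incomparable with the parallel class $\NC$, and hence strictly smaller than $\cP$~\cite{CFL14}.

For TTC the answer has been missing. Zheng and Garg~\cite{ZG19} showed that computing the strict core is $\CC$-hard, although a proposed allocation can be verified in $\NC$. They concluded: \emph{``It is interesting to know whether this problem is CC-complete. Or can we show that it is P-complete?''} We settle their question.

\subsection{Our contributions}

Call a house \emph{acceptable} to an agent if she strictly prefers it to her own. Let \CH{} be the problem of deciding whether a given agent receives a given house in the strict core. Our main theorem reads as follows.

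\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{\CH{} is $\cP$-complete under logspace reductions. This holds even when every agent has at most two acceptable houses, every house is acceptable to at most two agents, and every trading cycle has at most three agents.}
\medskip

The strict core can therefore be computed in $\NC$ only if $\NC=\cP$, and by a logspace reduction to stable marriage only if $\CC=\cP$. All three constants are optimal unless $\CC=\cP$ (Proposition~\ref{prop:easy}). Hardness persists if we only want a very rough count of the agents who trade, or if we may first discard $n^{1-\varepsilon}$ agents of our choice (Proposition~\ref{prop:approx}).

We then turn to TTC with priorities, the version used in school choice. If all items share one priority order, it is a serial dictatorship and lies in $\CC$. We prove that one order together with its reverse already makes it $\cP$-complete (Theorem~\ref{thm:two}). Here no cycle has more than two agents.

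Our approach has parallels with the \emph{multi-type TTC} mechanism of Sikdar, Adal{\i}, and Xia~\cite{SAX17}. In that mechanism a trader stays in the market and works through her needs in order of importance, so one cycle can join traders who are at different points of their lists. Its analysis rests on the fact that cycles may be cleared one at a time, in any feasible order. We use this freedom to run a market in the order of the gates of a circuit. For Theorem~\ref{thm:two}, we treat each priority order as one such trader and store a bit in how far one trader lags behind the other. For Theorem~\ref{thm:main}, our gadget resembles a device in the coNP-hardness proof in~\cite{SAX17}, where one cycle ties several copies of a truth value together and swaps read the individual copies.

\subsection{Related Work and Discussions}

The closest work is that of Zheng and Garg~\cite{ZG19}, and to our knowledge their $\CC$-hardness result is the best previous lower bound. They reduce from lexicographically first maximal matching, and all trades in their markets are swaps. Proposition~\ref{prop:easy} shows that markets of this kind cannot give more than $\CC$-hardness. They also show that \emph{some} individually rational and Pareto optimal allocation can be found in $\RNC^2$.

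The role of fan-out in the gap between $\CC$ and $\cP$ was identified by Mayr and Subramanian~\cite{MS92}. Our reductions start from the circuit value problem~\cite{Lad75} in a form equivalent to lexicographically first maximal independent set, which is $\cP$-complete~\cite{Coo85} even for maximum degree three~\cite{Miy89}. TTC does not simply choose greedily from a prescribed list of cycles. When an intended cycle is broken, its surviving pointers remain, and they can stall other trades or form unintended cycles. Our construction must prevent this.

Other hardness results for exchange concern different tasks. Maximizing the number of trades is NP-hard when cycles are limited to three agents~\cite{ABS07}. Deciding whether some weak core allocation contains a given trade is NP-hard~\cite{SBF21}. Testing membership in the strict core is coNP-complete with two types of items~\cite{SAX17}. With money and income effects, finding an equilibrium is PPAD-complete~\cite{LQT24}. None of these results classifies the polynomial-time problem that TTC solves.

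\section{Preliminaries}

A \emph{market} has a set $N$ of $n$ agents and a set $H$ of at least $n$ items. Each agent has a linear \emph{preference order} over $H$, and each item has a linear \emph{priority order} over $N$. An \emph{allocation} gives every agent a different item. In our constructions we list only the beginning of each preference order. The other items follow in index order.

In a \emph{housing market} there are $n$ items, called houses. Each agent owns one of them, and each house gives top priority to its owner. We use the same name for an agent and her house. A nonempty coalition \emph{weakly blocks} an allocation if its members can redistribute their own houses so that none is worse off and at least one is better off. The \emph{strict core} consists of the allocations that no coalition weakly blocks. (Zheng and Garg call it simply the core.)

\subsection{Top Trading Cycles}

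Given the sets of remaining agents and items, the \emph{pointing graph} has an edge from each agent to her favorite remaining item, and from each item to its highest-priority remaining agent. To \emph{clear} a cycle is to give each of its agents the item she points to, and to remove these agents and items. Every vertex has out-degree one, so there is a cycle as long as an agent remains. In each round, TTC clears all cycles of the pointing graph.

In a housing market, a cycle contains a house exactly when it contains the owner, so the two always leave together. We may then think of agents as pointing to agents. An agent with no remaining acceptable house points to herself. We use two classical results about housing markets.
\begin{itemize}
\item The strict core contains exactly one allocation, the output of TTC~\cite{RP77}.
\item On the domain of all linear orders, TTC is the only deterministic mechanism that is \emph{individually rational} (nobody gets a house worse than her own), \emph{Pareto optimal}, and \emph{strategy-proof} (nobody gains by misreporting)~\cite{Ma94}.
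\end{itemize}

The next lemma lets us choose the order of clearing. It is well known for TTC (see, e.g.,~\cite{Car14}), and its multi-type version is the key lemma of~\cite{SAX17}. We include the short proof.

\begin{lemma}\label{lem:order}
Every way of clearing one cycle at a time until no agent remains produces the TTC allocation.
\end{lemma}

\begin{proof}
Distinct cycles of a pointing graph are vertex-disjoint. Clearing one leaves the others intact, because each of their vertices still has its favorite available. Hence TTC itself can be carried out one cycle at a time.

We show by induction on the number of remaining agents that all complete clearing sequences give the same allocation. Suppose that two sequences start with cycles $C$ and $C'$. If $C=C'$, the induction hypothesis applies directly. Otherwise, the induction hypothesis allows us to continue the first sequence with $C'$ and the second with $C$, without changing either result. Both have then made the same assignments and reached the same smaller market, and the hypothesis applies again.
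\end{proof}

In particular, any assignment made by a partial clearing sequence is part of the TTC allocation.

\subsection{Complexity Classes and NOR Networks}

All reductions use logarithmic space. $\NC$ is the class of problems solvable in polylogarithmic time with polynomially many processors, and $\RNC$ is its randomized version. We need two facts about $\CC$~\cite{MS92,Sub94,CFL14}. First, it contains logarithmic space, is contained in $\cP$, and is closed under logspace reductions. Second, deciding whether a given pair belongs to the man-optimal stable matching of a marriage instance is $\CC$-complete.

A \emph{NOR network} is a directed acyclic graph whose vertices $1,\dots,s$ are numbered in topological order. We call the vertices \emph{gates} and the edges \emph{wires}. Set $\val(g)=1$ if no wire enters $g$ from a gate of value $1$, and $\val(g)=0$ otherwise. Thus a gate with no incoming wire has value $1$.

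\begin{lemma}\label{lem:nor}
Deciding whether $\val(s)=1$ is $\cP$-complete, even when every gate has at most two incoming wires and at most three incident wires in total.
\end{lemma}

\begin{proof}
Evaluating the last gate of a topologically ordered Boolean circuit of fan-in at most two is $\cP$-complete~\cite{Lad75}. Each constant and each AND, OR, or NOT gate can be replaced by a constant number of NOR gates with at most two incoming wires.

Now let $g$ be a gate with outgoing wires $w_1,\dots,w_k$, where $k\ge1$. Immediately after $g$, insert a path of new gates
\[
g\to a_1\to b_1\to a_2\to b_2\to\cdots\to a_k\to b_k,
\]
and let $w_j$ start at $b_j$ instead of $g$. Each new gate negates its predecessor, so $\val(b_j)=\val(g)$. Every old gate now has at most two incoming wires and at most one outgoing wire. Every new gate has one incoming wire and at most two outgoing wires. The transformation uses logarithmic space and increases the size by a constant factor.
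\end{proof}

\section{Computing the Strict Core}

\begin{definition}[\CH]
The input is a housing market and two agents $a$ and $b$. The question is whether $a$ receives the house of $b$ in the strict core allocation.
\end{definition}

\begin{theorem}\label{thm:main}
\CH{} is $\cP$-complete under logspace reductions. This holds even when every agent has at most two acceptable houses, every house is acceptable to at most two agents, and every trading cycle has at most three agents.
\end{theorem}

\begin{proof}
The problem is in $\cP$ because TTC runs in polynomial time. We prove hardness in three steps, starting from a network as in Lemma~\ref{lem:nor}.

\medskip
\noindent\textbf{Step 1: The market.}

\smallskip
\noindent\textbf{Agents:}
\begin{itemize}
\item Each gate $g$ has three agents $g_0,g_1,g_2$, called its \emph{ports}. They form a \emph{ring}, with $\nxt(g_i)=g_{(i+1)\bmod 3}$.
\item Each wire $w$ has one agent $m_w$, called its \emph{courier}.
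\end{itemize}
We attach the wires incident to a gate to distinct ports of that gate. For a wire $w$ from $g$ to $h$, its port at $g$ is its \emph{tail} $x_w$, and its port at $h$ is its \emph{head} $y_w$. A port with no wire is \emph{idle}.

\smallskip
\noindent\textbf{Preferences:} Each list below ends with the agent's own house.
\[
\begin{array}{ll}
\text{tail } x_w: & \nxt(x_w)\succ m_w\succ x_w,\\[2pt]
\text{courier } m_w: & x_w\succ y_w\succ m_w,\\[2pt]
\text{head } y_w: & m_w\succ \nxt(y_w)\succ y_w,\\[2pt]
\text{idle port } q: & \nxt(q)\succ q.
\end{array}
\]

The idea is that a gate has value $1$ exactly when its ring trades. A trading ring removes all its tails at once, which provides fan-out. Each courier of these tails then swaps with her head and so breaks the next ring, which provides negation. When a ring is broken, each of its surviving ports can leave without waiting for any later gate. This is what rules out unintended cycles.

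\begin{example}
Take the network $g\to h\to f$, whose values are $1,0,1$. Let the first wire have tail $g_0$, courier $m$, and head $h_0$. Let the second have tail $h_1$, courier $m'$, and head $f_0$. We can clear the cycles
\[
(g_0\,g_1\,g_2),\qquad (m\,h_0),\qquad (h_2),\qquad (h_1\,m'),\qquad (f_0\,f_1\,f_2)
\]
in this order. The rings of $g$ and $f$ trade, and the ring of $h$ does not.
\end{example}

\noindent\textbf{Step 2: Clearing the market gate by gate.}

\begin{claim}\label{cl:ring}
There is a clearing sequence, divided into stages $1,\dots,s$, such that the agents who have left by the end of stage $t$ are exactly
\begin{enumerate}
\item[(a)] the ports of gates $1,\dots,t$,
\item[(b)] the couriers of the wires that leave these gates, and
\item[(c)] the heads of the wires that leave a gate $g\le t$ with $\val(g)=1$.
\end{enumerate}
The ring of $g$ is cleared as a cycle if and only if $\val(g)=1$. Every other cleared cycle is a single agent, or a swap between a courier and a port of her wire.
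\end{claim}

\begin{proof}
We use induction on $t$. For $t=0$ nobody has left. Suppose that stages $1,\dots,t$ are complete, and let $g=t+1$.

Every wire entering $g$ leaves an earlier gate, so its courier is gone by (b). A port of $g$ is gone exactly when it is the head of a wire from a gate of value $1$. Hence all ports of $g$ are present if and only if $\val(g)=1$. Moreover, for each wire $w$ leaving $g$, the agents $x_w$, $m_w$, and $y_w$ are all present. Indeed, each port is attached to at most one wire, so none of these three agents falls under (a), (b), or (c).

\smallskip
\noindent\emph{Case 1: $\val(g)=1$.} The tails and idle ports of $g$ point to the next port of the ring, which is their first choice. The heads do the same, because their couriers are gone. We clear the ring. For each wire $w$ leaving $g$, the courier $m_w$ has now lost $x_w$ and points to $y_w$, whose first choice is $m_w$. We clear this swap.

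\smallskip
\noindent\emph{Case 2: $\val(g)=0$.} Some port of $g$ is gone. Starting from it, walk once around the ring against the direction of $\nxt$, and remove each port $q$ that is still present as follows. When we reach $q$, the port $\nxt(q)$ has already left.
\begin{itemize}
\item If $q$ is a tail $x_w$, she points to $m_w$, whose first choice is $x_w$. We clear this swap. The head $y_w$ stays.
\item If $q$ is a head or is idle, none of her acceptable houses remains. She points to herself, and we clear this cycle.
\end{itemize}

In both cases the stage removes the remaining ports of $g$ and the couriers of the wires leaving $g$. It removes the heads of these wires exactly when $\val(g)=1$, and it removes nobody else. This gives (a)--(c) for $t+1$.
\end{proof}

\noindent\textbf{Step 3: Reading off the answer.}
After stage $s$ no agent remains. By Lemma~\ref{lem:order}, the sequence in Claim~\ref{cl:ring} produces the strict core allocation. Therefore port $s_0$ receives the house of port $s_1$ if and only if $\val(s)=1$, and every trading cycle has at most three agents.

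Every agent has at most two acceptable houses. The house of a port is acceptable only to the preceding port and to the courier of its wire, if there is one. The house of a courier is acceptable only to her tail and her head. Finally, each list is determined by the wires incident to one or two gates, so the market can be written down in logarithmic space.
\end{proof}

\begin{corollary}
\CH{} is in $\CC$ if and only if $\CC=\cP$, and it is in $\NC$ if and only if $\NC=\cP$. Unless $\cP\subseteq\RNC$, no individually rational, Pareto optimal, and strategy-proof deterministic mechanism for housing markets can be evaluated in $\RNC$.
\end{corollary}

\begin{proof}
The three classes are closed under logspace reductions, and any mechanism with the three properties is TTC~\cite{Ma94}. Apply Theorem~\ref{thm:main}.
\end{proof}

Individual rationality and Pareto optimality alone are achievable in $\RNC^2$~\cite{ZG19}. The obstacle to parallel computation thus appears when strategy-proofness is added.

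The next proposition shows that the constants in Theorem~\ref{thm:main} cannot be lowered unless $\CC=\cP$.

\begin{proposition}\label{prop:easy}
\leavevmode
\begin{enumerate}
\item[(i)] \CH{} is solvable in logarithmic space if every agent has at most one acceptable house, or if every house is acceptable to at most one agent.
\item[(ii)] On markets in which every trading cycle has at most two agents, \CH{} reduces in logarithmic space to stable marriage.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Draw an edge from $a$ to $b$ when the house of $b$ is acceptable to $a$. If all out-degrees or all in-degrees are at most one, the directed cycles of this graph are vertex-disjoint. An individually rational allocation trades along some of them and leaves every other agent with her own house. The strict core allocation is individually rational and Pareto optimal, so it trades along all of them. We can test whether an edge or a vertex lies on a cycle by following unique successors, or unique predecessors, for at most $n$ steps.

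(ii) Create a man $u_a$ and a woman $v_a$ for each agent $a$. Both rank the opposite side as $a$ ranks the corresponding houses. Let $C_1,\dots,C_r$ be a complete clearing sequence, and write $C_t=\{a_t,b_t\}$, where $a_t=b_t$ is allowed. We show by induction on $t$ that every stable matching contains $(u_{a_t},v_{b_t})$ and $(u_{b_t},v_{a_t})$.

By the induction hypothesis, the men and women of $C_1,\dots,C_{t-1}$ are matched among themselves. Among the others, $u_{a_t}$ and $v_{b_t}$ rank each other first, because $a_t$ and $b_t$ point to each other when $C_t$ is cleared. They would block any matching that separates them. The same holds for $u_{b_t}$ and $v_{a_t}$. So the stable matching is unique, and it contains $(u_a,v_b)$ exactly when $a$ receives the house of $b$.
\end{proof}

Hardness does not depend on asking about one particular agent.

\begin{proposition}\label{prop:approx}
Fix $0<\varepsilon<1$. The following tasks are $\cP$-hard, even when every agent has at most two acceptable houses and every house is acceptable to at most two agents.
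\begin{enumerate}
\item[(i)] Distinguish markets in which at most $n^{\varepsilon}$ agents change houses in the strict core from markets in which at least $n-n^{\varepsilon}$ agents do.
\item[(ii)] Find a set $X$ of at most $n^{1-\varepsilon}$ agents, together with the strict core allocation of the market obtained by deleting $X$ and their houses.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the market of Theorem~\ref{thm:main} have $n_0$ agents, and let $k=\lceil1/\varepsilon\rceil$.

(i) Insert idle ports into the ring of gate $s$ until there are $n=n_0^k$ agents. The proof of Claim~\ref{cl:ring} does not use the length of a ring, so the claim still holds. If $\val(s)=1$, all $n-n_0\ge n-n^{\varepsilon}$ new ports trade. If $\val(s)=0$, none of them does, and at most $n_0\le n^{\varepsilon}$ agents trade.

(ii) Take $K=(3n_0)^k$ disjoint copies of the market, with no house acceptable outside its own copy. Then $n=Kn_0$ and $n^{\varepsilon}\ge3n_0$, so $|X|\le K/3$. In each copy that $X$ does not meet, the sequence of Claim~\ref{cl:ring} can still be cleared. By Lemma~\ref{lem:order}, in at least two thirds of the copies, $s_0$ receives the house of $s_1$ if and only if $\val(s)=1$. A majority vote recovers $\val(s)$ in logarithmic space.
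\end{proof}

\section{Computing TTC with Two Priority Orders}

\begin{definition}[\PT]
The input is a market, an agent $a$, and an item $o$. The question is whether TTC gives $o$ to $a$.
\end{definition}

With a single priority order, \PT{} is in $\CC$, as is implicit in~\cite{ZG19}. To see this, add lowest-priority agents until there are as many agents as items. At each step, the first remaining agent and her favorite remaining item rank each other first. So TTC outputs the unique stable matching between agents and items. A housing market lies at the other extreme, with $n$ different priority orders. We now show that two orders are enough for hardness.

\begin{theorem}\label{thm:two}
\PT{} is $\cP$-complete under logspace reductions, even when there are only two priority orders and one is the reverse of the other.
\end{theorem}

\begin{proof}
Membership in $\cP$ is clear. We again reduce from Lemma~\ref{lem:nor}.

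\medskip
\noindent\textbf{Step 1: Two priority orders as two traders.}
We arrange the agents in two queues $Q_1$ and $Q_2$, and give each item type $1$ or type $2$. The priority order of type-$1$ items is $Q_1$ followed by the reverse of $Q_2$. Type-$2$ items use the reverse of this order. As long as $Q_i$ is nonempty, all type-$i$ items point to its first remaining agent, whom we call its \emph{front}. Each of the following moves therefore clears a cycle.
\begin{itemize}
\item A \emph{solo move}: the favorite remaining item of the front of $Q_i$ has type $i$, and she takes it.
\item A \emph{joint move}: the favorite remaining item of the front of $Q_1$ has type $2$, that of the front of $Q_2$ has type $1$, and both take their favorites.
\end{itemize}
Thus $Q_i$ behaves like a single trader who owns the type-$i$ items and stays in the market to serve a list of needs in a fixed order, as in multi-type TTC~\cite{SAX17}. The two traders synchronize only at joint moves.

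\medskip
\noindent\textbf{Step 2: The market.}
Each queue consists of one block per gate, in the order $1,\dots,s$. Fix a gate $g$ with outgoing wires $w_1,\dots,w_k$, where $k\ge0$. We omit $g$ from the notation.

\smallskip
\noindent\textbf{Agents:}
\begin{itemize}
\item The block of $g$ in $Q_1$ is $r,a_1,\dots,a_{k+1}$. We call $r$ the \emph{reader} of $g$.
\item The block of $g$ in $Q_2$ is $b_1,c_1,b_2,c_2,\dots,b_{k+1},c_{k+1}$.
\end{itemize}

\noindent\textbf{Items:}
\begin{itemize}
\item Each wire $w$ has a \emph{token} $z_w$ of type $2$.
\item The gate $g$ has \emph{prizes} $p_1,\dots,p_{k+1}$ of type $2$.
\item Each occurrence of $*_i$ below is a new \emph{private} item of type $i$.
\end{itemize}

\noindent\textbf{Preferences:}
\[
\begin{array}{lll}
r: & (\text{the tokens of the wires entering } g\text{, in any order})\succ *_1, & \\[2pt]
a_j: & p_j\succ z_{w_j}, & 1\le j\le k,\\[2pt]
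a_{k+1}: & p_{k+1}\succ *_1, & \\[2pt]
b_j: & *_1, & 1\le j\le k+1,\\[2pt]
c_j: & p_j\succ *_2, & 1\le j\le k+1.
\end{array}
\]
Counting the tokens of its outgoing wires, the gate contributes $3k+4$ agents and $4k+5$ items. So there are enough items, and the market can be built in logarithmic space.

The idea is that $a_j$ and $c_j$ race for the prize $p_j$. If the reader finds a token, she uses up a joint move, and $Q_1$ falls one step behind $Q_2$. This one delay decides all the races of the block, which provides fan-out. The last race brings the queues back into step.

\medskip
\noindent\textbf{Step 3: Clearing the market block by block.}

\begin{claim}\label{cl:queue}
There is a sequence of moves, divided into stages $1,\dots,s$, with the following properties at the start of stage $g$.
\begin{enumerate}
\item[(a)] The agents who have left are exactly those in the blocks of gates before $g$.
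\item[(b)] For every gate $h\ge g$, its prizes, its private items, and the tokens of its outgoing wires are all present.
\item[(c)] For a wire $w$ from a gate $f<g$ to a gate $h\ge g$, the token $z_w$ is present if and only if $\val(f)=1$.
\end{enumerate}
In stage $g$, the reader of $g$ takes her private item if and only if $\val(g)=1$.
\end{claim}

\begin{proof}
Properties (a)--(c) hold for $g=1$. Suppose that they hold for $g$. The fronts are $r$ and $b_1$. By (c), the token of some wire entering $g$ is present if and only if $\val(g)=0$.

\smallskip
\noindent\emph{Case 1: $\val(g)=1$.} The reader finds none of her tokens and takes her private type-$1$ item in a solo move. For $j=1,\dots,k+1$ in turn, the fronts are $a_j$ and $b_j$, and we make two moves.
\begin{itemize}
\item In a joint move, $a_j$ takes $p_j$ and $b_j$ takes her private item.
\item Since $p_j$ is gone, $c_j$ takes her private type-$2$ item in a solo move.
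\end{itemize}
The tokens $z_{w_1},\dots,z_{w_k}$ all remain.

\smallskip
\noindent\emph{Case 2: $\val(g)=0$.} The reader's favorite is the token of a wire entering $g$, which has type $2$. She takes it in a joint move with $b_1$. For $j=1,\dots,k$ in turn, the fronts are $a_j$ and $c_j$, and we make two moves.
\begin{itemize}
\item In a solo move, $c_j$ takes $p_j$.
\item Since $p_j$ is gone, the favorite of $a_j$ is $z_{w_j}$, which is present by (b). She takes it in a joint move with $b_{j+1}$.
\end{itemize}
The fronts are now $a_{k+1}$ and $c_{k+1}$. First $c_{k+1}$ takes $p_{k+1}$ in a solo move. Then $a_{k+1}$ takes her private type-$1$ item in a solo move. The tokens $z_{w_1},\dots,z_{w_k}$ are all gone.

\smallskip
In both cases the stage removes exactly the agents in the two blocks of $g$. The items it removes are prizes of $g$, private items of $g$, or tokens of wires incident to $g$. The tokens of the outgoing wires survive exactly when $\val(g)=1$. Hence (a)--(c) hold for $g+1$.
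\end{proof}

By Lemma~\ref{lem:order} and Claim~\ref{cl:queue}, TTC gives the reader of gate $s$ her private item if and only if $\val(s)=1$. This proves the theorem.
\end{proof}

Theorem~\ref{thm:two} also holds with equally many agents and items. It suffices to insert extra agents between the two queues in both priority orders, which affects none of the moves above. With two priority orders, at most two agents are pointed to at any time, so every cycle has at most two agents. This is consistent with Proposition~\ref{prop:easy}(ii). In a housing market an item leaves with its owner, whereas here it can pass to the next agent in a queue.

\section{Summary and Future Work}

We have shown that computing the strict core of a housing market is $\cP$-complete, which answers the question of Zheng and Garg. We have also located where hardness begins: at two acceptable houses per agent, two interested agents per house, three agents per cycle, and two priority orders.

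Several questions remain. The \emph{weak core} excludes only coalitions in which every member gains strictly, and our reductions do not address finding an arbitrary allocation in it. Is that task also $\cP$-hard? Does TTC remain $\cP$-complete for single-peaked preferences? Can the outcome of TTC from uniformly random endowments be sampled in polylogarithmic parallel time?

\end{document}
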